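\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\epsilon{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{NNTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\begin{document}

\title[Rigid collections of saddle connections]
{Rigid Collections of Saddle Connections and the Principal Boundary
of the Moduli Spaces of $k$-Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several saddle connections on a flat surface may keep their proportions
under all deformations inside a stratum. Masur and Zorich classified such
rigid collections, when they are in general position, for quadratic
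differentials. We classify all rigid collections of noncrossing saddle
connections on primitive $k$-differentials of finite area, for every
$k\ge2$ and with no assumption of general position.

We give the complete list of obstructions to realizing a configuration.
For $k\ge3$ some of them are inequalities between angles or lengths. We also
determine which configurations can be made arbitrarily short compared with
the rest of the surface, and the boundary strata to which they lead.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Flat surfaces with finite holonomy}
A \emph{flat surface of order $k$} is a closed connected oriented surface
with a flat metric and a finite nonempty set of conical singularities, whose
linear holonomy group is the group $\mu_k$ of $k$-th roots of unity. Such a
metric comes from a primitive $k$-differential of finite area. A singularity
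of order $m>-k$ has cone angle $2\pi(1+m/k)$. It is a \emph{zero}, a
\emph{marked point} or a \emph{pole} according as $m>0$, $m=0$ or $m<0$.
Surfaces with the same $k$ and the same orders form a \emph{stratum}.

By a \emph{collection} we mean a nonempty set
$\gamma=\{\gamma_1,\dots,\gamma_n\}$ of saddle connections whose interiors
are embedded and disjoint. It is \emph{rigid} if the ratios
$|\gamma_i|/|\gamma_j|$ are constant on a neighborhood of the surface in its
stratum. Saddle connections of a rigid collection can only shrink together.

\subsection*{Abelian and quadratic differentials}
For $k=1$ rigid collections were described by Eskin, Masur and
Zorich~\cite{EMZ}. For $k=2$ Masur and Zorich~\cite{MZ} proved that saddle
connections with constant ratio of lengths are parallel; in particular they
never cross. Their Main Theorem lists the configurations formed by rigid
collections \emph{in general position}, that is, parallel to no other saddle
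connection, and shows that all of them occur. Boissy~\cite{Bo} specialized
the list to genus zero and to hyperelliptic components. Goujard~\cite{Go}
used it to compute Siegel--Veech constants, and D.~Chen and Q.~Chen~\cite{CC}
described the corresponding degenerations by twisted differentials.

\subsection*{Differentials of higher order}
For $k\ge3$ the closest result is due to Apisa and Aygun~\cite{AA}. They prove
that two disjoint simple saddle connections form a rigid pair exactly when
their complement has a component with trivial holonomy, and they deduce that
generic cylinders have the same five types as for $k=2$. Here we find all
configurations and decide which of them exist.

Two tools of the quadratic case are lost. Rigid saddle connections need not be
parallel, so the complementary components have corners of many different
angles, some of them convex. Also, there is no action of
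$SL(2,\mathbb R)$ to contract a collection. Existence and contractibility thus
become separate questions, and we answer both.

\section{Structure of the paper and statement of results}

Throughout the paper $k\ge2$.

\subsection{Rigid collections}
A \emph{piece} is a compact connected oriented flat surface with nonempty
polygonal boundary and with finite holonomy group $\mu_d$. Its
\emph{vertices} are its interior singularities and its \emph{corners}; the
corners divide the boundary into \emph{sides}. A piece is of ``$+$'' type if
$d=1$ and of ``$-$'' type otherwise. A collection cuts a flat surface into
pieces. For $n=2$ the following criterion is that of~\cite{MZ,AA}.

\begin{Proposition}\label{pr:rigid}
A collection of $n$ saddle connections on a flat surface of order $k$ is rigid
if and only if exactly $n-1$ of the pieces are of ``$+$'' type.
\end{Proposition}

\begin{Example}
Remove from a flat torus a small triangle with angles $\pi a_i/k$, where
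$a_1+a_2+a_3=k$ and $\gcd(a_1,a_2,a_3)=1$. The double of this piece is a
surface of genus two and order $k$. The three sides form a rigid collection,
although no two of them are parallel.
\end{Example}

\subsection{Boundary types and configurations}
Whenever $d$ is given we put $u=2\pi/d$. Sides are oriented so that the piece
lies on their left. In flat charts with transition maps
$Z\mapsto\zeta Z+c$, $\zeta\in\mu_d$, each side has a \emph{period} in
$\C^*/\mu_d$.

\begin{Definition}
A \emph{type} consists of integers $d\ge1$ and $g\ge0$, a list of interior
orders $m_i>-d$, and a nonempty finite set of boundary components. A boundary
component $B$ is a cyclic sequence of sides with periods in $\C^*/\mu_d$,
separated by corners with angles $\theta>0$. We require the following.
\begin{itemize}
\item[(T1)] If a side of period $z$ is followed at a corner of angle $\theta$
by a side of period $z'$, then $\arg z'\equiv\arg z+\pi-\theta \pmod u$.
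\item[(T2)] The integers $D(B)$ defined by
$\Theta(B):=\sum_{B}(\theta-\pi)=2\pi+uD(B)$ satisfy
$\sum m_i+\sum D(B)=d(2g-2)$.
\item[(T3)] If $d=1$, the periods sum to zero. If $g=0$, the numbers
$d,m_i,D(B)$ have no common divisor greater than one.
\end{itemize}
\end{Definition}

A piece of genus $g$ with holonomy group $\mu_d$ has a type. Indeed, (T2) is the
Gauss--Bonnet formula, and (T3) follows from the Stokes formula and from the
fact that peripheral loops generate the fundamental group in genus zero. A
type is \emph{realizable} if it is the type of a piece. Multiplying all
periods by one complex number does not affect this property. Boundary
components with one and two sides are called \emph{monogons} and
\emph{bigons}. A monogon is \emph{straight} if its angle is $\pi$.

\begin{Definition}\label{def:conf}
A \emph{configuration of order $k$} is a connected graph with $n\ge1$ edges,
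together with a type at every vertex $v$, whose sides are the half-edges at $v$
and whose $d=d_v$ divides $k$, such that:
\begin{enumerate}
\item exactly $n-1$ vertices have $d_v=1$;
\item for an oriented edge whose halves have periods $z,z'$, the \emph{gain}
$-z'/z$ lies in $\mu_k$;
\item the groups $\mu_{d_v}$ and the products of gains along cycles generate
$\mu_k$.
\end{enumerate}
\end{Definition}

A configuration determines a stratum. Its singularities are the interior
ones, together with those formed by the corners when the sides are glued in
pairs.

\subsection{Graph of connected components}
A ``$+$''-vertex of valence two has periods $z,-z$. We may erase it and join
its two edges, multiplying their gains.

\begin{Theorem}\label{th:graphs}
After the ``$+$''-vertices of valence two are erased, the graph of a
configuration is one of the following:
\begin{itemize}
\item[a)] an edge joining two ``$-$''-vertices;
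\item[b)] a loop at a ``$-$''-vertex;
\item[c)] a loop at a ``$+$''-vertex, which is joined to a ``$-$''-vertex;
\item[d)] two loops at two ``$+$''-vertices joined by an edge;
\item[e)] two loops at one ``$+$''-vertex;
\item[f)] two ``$+$''-vertices joined by three edges.
\end{itemize}
In {\rm b)} the two sides have equal length. Up to a common factor, the
periods at a ``$+$''-vertex are $1,-\zeta,\zeta-1$ with
$\zeta\in\mu_k\setminus\{1\}$ in {\rm c)} and {\rm d)}. In {\rm f)} they are
the sides of a triangle with three distinct vertices in $\mu_k$. In {\rm e)}
they are
\begin{equation}\label{eq:four}
1+is,\quad 1-is,\quad -1+it,\quad -1-it,
\end{equation}
where $s,t\in\{\cot(\pi a/k): 1\le a\le k/2\}$.
\end{Theorem}

Graphs a)--e) are those of~\cite{MZ}, while f) requires $k\ge3$. The list is
that of the circuits of Zaslavsky's matroid of a gain graph~\cite{Za}.

We call a type \emph{admissible} in the following two cases, which cover all
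vertices of all configurations. Either $d\ge2$ and there is one side or two
sides of equal length. Or $d=1$ and the periods are, up to a factor, $(1,-1)$,
or $(1,1,-2)$, or three noncollinear vectors, or~\eqref{eq:four} with real
$s,t\ge0$.

\subsection{Exceptional types}
We use the following result of Masur and Smillie~\cite{MS} for $d\le2$, and of
Gendron and Tahar~\cite{GT} for $d\ge3$.

\begin{NNTheorem}
Consider integers greater than $-d$ with sum $d(2g-2)$. If $g=0$, suppose that
together with $d$ they have greatest common divisor one. The corresponding
stratum of surfaces of order $d$ is empty exactly when the nonzero orders are
\begin{equation}\label{eq:empty}
\varnothing\ \text{ or }\ (1,-1)\quad(d\ge2,\ g=1),\qquad
(4)\ \text{ or }\ (3,1)\quad(d=g=2).
\end{equation}
\end{NNTheorem}

Marking the midpoint of a side does not affect realizability. In this way we
regard a ``$-$'' type with one side as a bigon. For a ``$-$'' type with two
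periods $z,z'$ put $\lambda=-z'/z$, a unit complex number modulo $\mu_d$.

Two kinds of types can be \emph{closed up}. If $d\ge2$ and $\lambda=1$, gluing
the two sides gives the data of a stratum of order $d$. If $d=1$ and the periods
are proportional to $(1,1,-1,-1)$, gluing the sides with equal periods gives
the data of a stratum of order two. The second kind includes $(1,1,-2)$, with
the midpoint of the long side marked.

\begin{Definition}\label{def:exc}
An admissible type is \emph{exceptional} in the following cases. Interior
marked points are disregarded.
\begin{itemize}
\item[(E1)] It closes up to one of the empty strata~\eqref{eq:empty}.
\item[(E2)] $d\ge2$, $g=1$, and the boundary is a bigon with an angle in
$(2\pi-u,2\pi)$. The interior has no singularity, or just one simple zero.
\item[(E3)] $d\ge2$, $g=0$, and the boundary consists of two monogons. Either
there are no poles and some angle is at least $\pi$; or there is exactly one
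pole, this pole is simple, $\lambda=1$, and some angle exceeds $\pi$.
\item[(E4)] $d=1$, $g=0$, there are four sides and no zeros. All boundary
components but one are straight monogons. Some corner between two sides of
maximal length has angle in $(2\pi,3\pi)$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{th:types}
An admissible type is realizable if and only if it is not exceptional.
\end{Theorem}

\subsection{Principal boundary}
Call a type \emph{thick} if all its angles are at least $\pi$ and
$\Theta(B)>0$ for all $B$. Its \emph{limit stratum} is the stratum of surfaces
of order $d$ with singularities of orders $m_i$ and $D(B)$. A \emph{triangle}
is the type of a Euclidean triangle. A \emph{cylinder} is the type of a flat
cylinder with all angles equal to $\pi$. Neither has interior vertices.

A type is \emph{contractible} if, for every $R$, it is realized with the given
periods by a piece in which every saddle connection other than a side is longer
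than $R$.

\begin{Theorem}\label{th:contr}
A type with any number of sides is contractible if and only if it is a
triangle, a cylinder, or a thick type with nonempty limit stratum.
\end{Theorem}

A configuration is \emph{principal} if, for every $R$, it is realized by a
collection $\gamma$ such that every other saddle connection not crossing
$\gamma$ is longer than $R\max|\gamma_i|$.

\begin{MainTheorem}
Let $k\ge2$.
\begin{enumerate}
\item Every rigid collection on a flat surface of order $k$ defines a
configuration of order $k$, and so has the form described in
Theorem~\ref{th:graphs}.
\item A configuration of order $k$ comes from a rigid collection if and only if
none of its vertices is exceptional.
\item A configuration is principal if and only if each vertex is a triangle, a
cylinder, or a thick type whose limit stratum is not in the
list~\eqref{eq:empty}. In that case it can be obtained by opening arbitrarily
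small holes in any surfaces chosen in the limit strata.
\end{enumerate}
\end{MainTheorem}

\begin{proof}
Take the dual graph of a rigid collection, and compute all periods in charts in
which the $k$-differential is $dZ^k$. Then the gains lie in $\mu_k$. The group
in condition~(3) of Definition~\ref{def:conf} is the holonomy group of the
surface, and condition~(1) is Proposition~\ref{pr:rigid}.

Conversely, pieces realizing the vertices of a configuration can be glued along
the edges. The result has order $k$, and the collection is rigid by
Proposition~\ref{pr:rigid}. So both realization problems can be solved vertex
by vertex. Theorems~\ref{th:graphs} and~\ref{th:types} now give~(2), while
Theorem~\ref{th:contr} and Proposition~\ref{pr:insert}(a) below give~(3).
\end{proof}

\subsection*{Final comments}
For $k=2$ the principal configurations are those realized in general position.
Indeed, a horizontal collection in general position is isolated by stretching
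the surface vertically. Conversely, by~\cite{MZ}, after a small deformation
parallel saddle connections have lengths in ratio at most two. Thus for $k=2$
part~(3) is the Main Theorem of~\cite{MZ}, with marked points allowed.
Part~(2) removes the hypothesis of general position, and (E1) is then the only
obstruction.

We do not distinguish connected components of strata. Nor do we treat saddle
connections which cross: for $k\ge3$ these can have constant ratios too, as all
saddle connections on a doubled triangle do.

Proposition~\ref{pr:rigid} is proved in section~\ref{s:prelim} and
Theorem~\ref{th:graphs} in section~\ref{s:graph}. Section~\ref{s:surg}
describes the surgeries and proves Theorem~\ref{th:contr}. The existence part
of Theorem~\ref{th:types} occupies sections~\ref{s:plus} and~\ref{s:minus}, and
the obstructions are established in section~\ref{s:non}.

\section{Preliminaries on periods}\label{s:prelim}

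\begin{proof}[Proof of Proposition~\ref{pr:rigid}]
Complete $\gamma$ to a triangulation by saddle connections and choose a flat
chart on each triangle. The edge vectors satisfy one linear relation for each
triangle. The nearby solutions of these relations parametrize a neighborhood in
the stratum; these are the usual period coordinates~\cite{Th,BCGGM}.

A linear relation among the periods of the $\gamma_i$ is therefore a combination
of the triangle relations in which all other edges cancel. The coefficients of
such a combination form a parallel covector field on each piece. These fields
form a space of dimension $p$, the number of ``$+$'' pieces. The combination
vanishes identically only if the field is parallel on the whole surface, and
then it is zero because $k\ge2$. So the periods of the $\gamma_i$ span a space
of linear functions of dimension $n-p$. Finally, two nonzero linear functions
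have locally constant ratio of moduli exactly when they are proportional.
\end{proof}

\begin{Lemma}\label{lm:open}
The periods of the sides of a ``$-$'' piece can be changed by arbitrary small
amounts, keeping the holonomy and the interior cone angles.
\end{Lemma}

\begin{proof}
Triangulate the piece. Consider the linear map which takes vectors assigned to
the interior edges to the sums of edge vectors around the triangles. Its
cokernel is dual to the space of parallel covector fields, which is zero. So any
small change of the sides can be compensated on the interior edges.
\end{proof}

We also need a smooth version. Let $\dot X$ be a piece or a closed flat surface
with its vertices removed, and let $L$ be its flat tangent bundle. The forms
$dZ$ define a closed $L$-valued form $\omega$. Any closed $L$-valued $1$-form
uniformly close to $\omega$ is nondegenerate. Its local primitives thus define
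a flat structure with the same linear holonomy.

\begin{Lemma}\label{lm:exact}
Let $\sigma$ be a compactly supported $L$-valued $2$-form on $\dot X$. If $L$ is
trivial, assume that $\int\sigma=0$. Then $\sigma=d\beta$, where $\beta$ has
compact support and its pullback to the boundary is zero.
\end{Lemma}

\begin{proof}
By Poincar\'e duality $H^2_c(\dot X,\partial\dot X;L)$ is dual to
$H^0(\dot X;L^*)$.
\end{proof}

\section{Graph of connected components}\label{s:graph}

\begin{proof}[Proof of Theorem~\ref{th:graphs}]
By (T3) a ``$+$''-vertex has valence at least two. There are $n-1$ such vertices
and the total valence is $2n$, so
$$
\sum_{\text{``$+$''}}(\operatorname{val}v-2)+
\sum_{\text{``$-$''}}\operatorname{val}v=2 .
$$
The connected graphs satisfying this equation are a)--f).

The two halves of a loop with gain $\zeta$ have periods $x,-\zeta x$. This
settles b). In c) and d) the third period is $(\zeta-1)x\ne0$.

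In e) the gains $\zeta,\eta$ satisfy $(1-\zeta)x+(1-\eta)y=0$. If one of them
equals $1$, so does the other, contrary to condition~(3). So we may normalize
$(1-\zeta)x=2$, and the identity $2/(1-e^{i\psi})=1+i\cot(\psi/2)$
gives~\eqref{eq:four}.

In f) we have $\sum x_j=\sum\zeta_jx_j=0$, and the gains $\zeta_j$ are not all
equal by condition~(3). Hence
$(x_1:x_2:x_3)=(\zeta_2-\zeta_3:\zeta_3-\zeta_1:\zeta_1-\zeta_2)$. The
$\zeta_j$ are distinct because $x_j\ne0$.
\end{proof}

\section{Neighborhood of the principal boundary: basic surgeries}\label{s:surg}

\subsection{Opening holes and detaching zeros}
Part (a) below is a flat counterpart of the smoothing of twisted
$k$-differentials in~\cite{BCGGM}. Lemma~\ref{lm:exact} plays the role of their
residue condition.

\begin{Proposition}\label{pr:insert}
{\rm(a)} Let $S'$ lie in the limit stratum of a thick type. For all small
$\epsilon>0$ one can open holes in $S'$ so as to realize the type with periods
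multiplied by $\epsilon$. The lengths of the saddle connections other than the
sides are bounded below independently of $\epsilon$.

{\rm(b)} Let a piece have holonomy group $H\subset\mu_d$, where $H\ne1$ or
$d=1$, and a corner of angle $\theta+mu$, where $\theta>0$ and $m\ge1$. Then
there is a piece in which this corner has angle $\theta$, there is a new zero of
order $m$, and the holonomy group is generated by $H$ and $e^{imu}$. The other
data, including the periods modulo $\mu_d$, are unchanged.
\end{Proposition}

\begin{proof}
We replace a neighborhood of a vertex by a small copy of an infinite model $Y$.
In (a) this is done for each $B$. The model $Y_B$ consists of a perpendicular
half-strip on each side of $B$ and a sector of angle $\theta-\pi$ at each
corner. In (b), slit an infinite sector of angle $\theta$ radially from an
interior point to infinity, and insert a sector of angle $mu$.

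The neighborhood to be replaced is a cone or a sector of some angle $\Theta$,
with flat coordinate $Z$, $0\le\arg Z\le\Theta$. Near infinity $Y$, cut along a
ray in case (a), develops onto a region between translates of the rays
$\arg Z=0$ and $\arg Z=\Theta$. So it is parametrized there by
\begin{equation}\label{eq:end}
Z\longmapsto Z+c(\arg Z),
\end{equation}
where $c$ is smooth, and constant near $0$ and near $\Theta$. In (a) we choose
the ray $\arg Z=0$ so that the sides get the prescribed directions.

Fix a small $\rho$. Replace $\{|Z|\le\rho\}$ by the compact part of
$\epsilon Y$ bounded by the curve $Z+\epsilon c(\arg Z)$, $|Z|=\rho$. On
$\rho\le|Z|\le2\rho$ use the form $dZ+\epsilon\chi(|Z|)\,dc$, where $\chi=1$ near
$\rho$ and $\chi=0$ near $2\rho$. Outside the inserted parts we now have a form
$\omega+\epsilon\eta$ with $\eta$ independent of $\epsilon$. In (b) the sides
keep their directions, and their lengths change by fixed multiples of
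$\epsilon$. We restore the lengths by adding to $\eta$ forms supported near the
midpoints of the sides, which along the sides are real multiples of $\omega$.

If the holonomy is trivial, then $\int d\eta=0$ by the Stokes formula, because
the periods sum to zero. Apply Lemma~\ref{lm:exact} to the complement of the
inserted parts to get $d\beta=d\eta$. For small $\epsilon$ the closed form
$\omega+\epsilon(\eta-\beta)$ defines the required piece.

A geodesic leaving the boundary of $Y_B$ never returns to it. Otherwise it would
cut off in the universal cover a flat disc with at most two angles less than
$\pi$, contrary to Gauss--Bonnet. So in (a) a saddle connection other than a
side must cross a fixed neighborhood of a vertex of $S'$.
\end{proof}

To \emph{absorb} a zero of order $m$ into a corner is to delete it from the data
and add $mu$ to the angle. Part (b) undoes this operation.

\subsection{Handles and pinching}
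The next three surgeries are variants of the figure-eight, slit and
parallelogram constructions of~\cite{EMZ,MZ}. The first two raise the genus by
one and preserve the periods and the holonomy group.

\smallskip\noindent\textbf{(H)}
Slit an embedded segment from a corner to an interior point of cone angle
$\varphi$, and glue a cylinder to the two banks, identifying the two endpoints.
The point merges with the corner, whose angle grows by $\varphi+2\pi$. Using a
nearby regular point, we can add $4\pi$ to any angle.

\smallskip\noindent\textbf{(S)}
Take an embedded polygonal arc joining two distinct corners, whose development
in the plane is embedded. Slit a large flat torus along a copy of the arc and
glue crosswise. Both angles grow by $2\pi$. The arc may be a side, in which case
one bank of the slit in the torus becomes the new side.

\begin{Lemma}[Pinching]\label{lm:pinch}
Let a side $e$ of a piece with holonomy group $H\subset\mu_d$ join distinct
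corners of angles $\theta_1,\theta_2$. Let $\theta\in(0,3\pi]$ and
$\theta-\pi\in u\Z$. If $\theta>2\pi$, assume $\theta_1+\theta_2>\pi$. If $H=1$,
assume $\theta\in\{\pi,3\pi\}$. Then one can turn $e$ into a monogon of angle
$\theta$, merging the two corners into one of angle
$\theta_1+\theta_2+2\pi-\theta$. The new holonomy group is generated by $H$ and
$e^{i(\theta-\pi)}$, and the other data are unchanged.
\end{Lemma}

\begin{proof}
Let $e$ go from $P$ to $Q$ and have period $1$. Write
$\theta=2\pi+\alpha_1+\alpha_2$. If $\theta\le2\pi$ take $\alpha_1=\alpha_2$;
otherwise take $0<\alpha_j<\min(\theta_j,\pi)$. Put
$h_1=\epsilon e^{i\alpha_1}$ and $h_2=-\epsilon e^{-i\alpha_2}$. By
Lemma~\ref{lm:open} change the period of $e$ to $1+h_1-h_2$; this preserves
$\theta_1+\theta_2$. If $H=1$, then $h_1=h_2$ and no change is needed.

Attach the thin quadrilateral $P,Q,Q+h_2,P+h_1$ if $\theta<2\pi$, and remove it
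if $\theta>2\pi$. For $\theta=2\pi$ it is degenerate. Then glue $[P,P+h_1]$ to
$[Q,Q+h_2]$. The segment $[P+h_1,Q+h_2]$ becomes a monogon of period $1$ and
angle $(\pi+\alpha_1)+(\pi+\alpha_2)$.
\end{proof}

\subsection{Shrinking the boundary}

\begin{proof}[Proof of Theorem~\ref{th:contr}]
Triangles and cylinders are contractible, and so are thick types with nonempty
limit stratum, by Proposition~\ref{pr:insert}(a). Conversely, take a contractible
type. Realize it by a piece $X$ with periods multiplied by a small $\epsilon$,
and with all other saddle connections longer than $100$.

Suppose that some angle is less than $\pi$. Sweep the Euclidean triangle spanned
by the sides at this corner by segments parallel to its third side, mapping them
to $X$. If the interior of one of them met a vertex, the first such vertex would
be joined to the corner by a short saddle connection which is not a side. So the
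sweep is completed, and the third side, being short, is a side of $X$. The
triangle then covers $X$, so $X$ is a triangle.

Let all angles be at least $\pi$. If $X$ contains a closed regular geodesic of
length less than $100$, the maximal cylinder around it is bounded by short saddle
connections. These are sides, so $X$ is a cylinder. This happens whenever some
$\Theta(B)=0$.

It remains to show, for a thick type with $d\ge2$, that the limit stratum is
nonempty. We reverse the construction of Proposition~\ref{pr:insert}(a). As $X$
depends on $\epsilon$, we need a uniform bound in Lemma~\ref{lm:exact}.

The $10$-neighborhoods of the boundary components and of the interior vertices
are disjoint, and isometric to those in the models $\epsilon Y_B$ and in the
cones. Indeed, at the first contact of growing neighborhoods we get a geodesic
segment of length at most $20$ with ends on the boundary or at vertices. By
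Gauss--Bonnet it is not homotopic into the boundary. Sliding its ends to corners
and pulling it tight, we would find a short saddle connection which is not a
side. In particular the complement $W$ of the $1$-neighborhoods is connected and
has holonomy group $\mu_d$.

Put $r=\frac1{10}\sin(\pi/d)$. Every point of $W$ is the center of an embedded
flat disc of radius $r$. Otherwise it lies on a geodesic loop of length at most
$2r$. If the affine holonomy of the loop is a translation, the loop is a short
closed geodesic, which is excluded. If it is a rotation, its center is within
distance $1/10$. This is impossible, since the exponential map is locally
injective on the unit disc.

Choose a maximal $r/10$-separated subset of $W$. The discs of radius $r$ around
its points overlap with multiplicity bounded by an absolute constant. By a
\emph{bump} we mean a standard $2$-form of integral one, supported within $r/10$
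of one of these points, times a parallel unit vector. The difference of two
parallel bumps at distance at most $r/4$ has a uniformly bounded primitive,
supported in one of the discs. The $d$-fold holonomy cover of $W$ is connected.
In it, join two lifts of a given point by a chain of distinct lifted points with
steps at most $r/4$. Each disc is used at most $d$ times. Summing along the
chain, we find a uniformly bounded primitive of $1-\zeta$ times a bump, where
$\zeta\in\mu_d\setminus\{1\}$. So every bump has a primitive bounded in terms of
$d$ alone.

Now parametrize the collar of each $B$ by $Z+\epsilon c(\arg Z)$, as
in~\eqref{eq:end}. Replace $\omega$ by $\omega-\epsilon\chi(|Z|)\,dc$, where
$\chi=1$ for $|Z|\le2$ and $\chi=0$ for $|Z|\ge3$. Near $|Z|=1/2$ this form is
$dZ$, so we can cut there and glue in a cone of angle $\Theta(B)$. The form
$d\chi\wedge dc$ is a fixed form on a fixed annulus. It is thus a bounded multiple
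of a bump plus the differential of a bounded form. Hence a correction of size
$O(\epsilon)$, supported away from the cone points, makes the new form closed. We
obtain a surface in the limit stratum.
\end{proof}

\section{Surfaces with boundary of ``$+$'' type}\label{s:plus}

From now on we disregard interior marked points, which can be added or erased at
will. In this section we denote sides by their periods. The \emph{shape} of a
type is the list of the numbers of sides of its boundary components. A type is
\emph{collinear} if all its periods are parallel.

The following types with periods $1,1,-1,-1$ satisfy (E1), as one sees by adding
up the angles. Only the last one has a zero.
\begin{itemize}
\item[(C1)] A bigon with equal periods and angles $(3\pi,\pi)$ or $(5\pi,3\pi)$,
and two straight monogons. These close up to $(1,-1)$ and $(3,1)$.
\item[(C2)] A bigon with angles $(2\pi,2\pi)$ and two straight monogons. This
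closes up to $(4)$.
\item[(C3)] A component with angles $(3\pi,2\pi,2\pi)$ and a straight monogon.
This closes up to $(3,1)$.
\item[(C4)] Four monogons in genus zero, two of which are straight and have equal
periods; or four straight monogons and one double zero. These close up to $(4)$.
\end{itemize}

\begin{Proposition}\label{pr:plus}
Every admissible type with $d=1$ which is not exceptional is realizable.
\end{Proposition}

\begin{proof}
Until the last step we assume that there are no zeros. Write the angles as
$\theta_i^0+2\pi\nu_i$, with $\theta_i^0\in(0,2\pi]$ and $\nu_i\ge0$. The
cyclically ordered periods determine the \emph{reduced angles} $\theta^0_i$ and,
by (T2), the parity of $\sum\nu_i$. By (H) and (S), realizability is preserved
when we add $2$ to one $\nu_i$, or add $1$ at both ends of a side.

\subsection*{Pieces cut out of a torus}
In the following cases $\nu=0$ is realized by a component of a flat torus cut
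along broken lines.
\begin{itemize}
\item One boundary component, which develops to a simple polygon or to a simple
arc traversed twice. Take the polygon, or its complement in a large torus, or a
slit torus.
\item Shapes $(1,1)$, $(2,1)$ and $(2,2)$, if no bigon has oppositely directed
sides. Each component develops to a periodic broken line, monotone in some
direction. Take a long cylinder between the two lines. In the remaining case of
shape $(2,2)$, take a torus with two slits.
\item Shape $(3,1)$, if the three reduced angles sum to $3\pi$. The turning angles
$\pi-\theta_i^0\in[-\pi,\pi)$ sum to zero. So the periodic line is either
monotone, or a straight line with a transverse spike pointing into the piece.
Again take a long cylinder.
\item Noncollinear shape $(2,1,1)$ with a bigon $x,-x$. Take a long cylinder with
a slit; the slit is transverse to the core curves.
\end{itemize}
In these cases every $\nu$ with even sum is realized. Indeed, group the corners
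with odd $\nu_i$ into pairs so that all pairs but at most one are the ends of a
side. Join the remaining pair by an embedded polygonal arc. If the two corners are
the same point of the torus, choose the arc noncontractible in the torus. Its
development is embedded, so (S) and then (H) apply.

\subsection*{One boundary component}
It remains to treat four sides whose real parts in~\eqref{eq:four} alternate,
with $s=t=0$ or $s\ne t$. In the first case the type is thick, and
Proposition~\ref{pr:insert}(a) applies.

In the second case the sides form a crossed quadrilateral, with two long and two
short sides. Its reduced angles sum to $4\pi$, so $\sum\nu_i$ is odd. Among any
three corners two are adjacent, so it suffices to treat $\sum\nu_i=1$. Let
$x,y,z,w$ be the sides, starting from the corner with $\nu_i=1$. Suppose that $y$
is short; the case when $z$ is short is symmetric. The vectors $y,z,w$ lie in an
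open half-plane, and so do $x,y$. Write $y=y'+y''$, with $y',y''$ close to $y/2$
and the triangle $y,-y'',-y'$ positively oriented. Take a cylinder between the
monotone lines $(x,y')$ and $(y'',z,w)$, and glue this thin triangle to $y'$ and
$y''$. The result has genus one and boundary $x,y,z,w$. Its angles sum to $6\pi$,
and all of them except the one between $w$ and $x$ are less than $2\pi$, as
required.

\subsection*{Returning a monogon}
All remaining shapes contain a monogon $w$, say of angle $(2j+1)\pi$. To
\emph{return} it to a corner of angle $\theta$ on another component is to insert
$w$ there as a side. The two new angles must be positive and satisfy (T1), and
their sum must be $\theta+\pi$ for odd $j$ and $\theta-\pi$ for even $j$. By
Lemma~\ref{lm:pinch} and (H), a type is realizable if the returned type is. Since
(T1) prescribes the new angles only modulo $2\pi$, returning is possible whenever
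\begin{equation}\label{eq:return}
j\text{ is odd and }\theta>\pi,\qquad\text{or}\qquad
j\text{ is even and }\theta>3\pi .
\end{equation}
The genus drops by $\lfloor j/2\rfloor$. It stays nonnegative if the new boundary
is connected or has shape $(2,2)$, because $D\ge-2$ for at most four sides and
$D\ge-1$ for at most two. In all other cases below we return only monogons with
$j\le1$.

\subsection*{Shape $(2,1)$}
In the remaining case the angles of the bigon are multiples of $2\pi$. If $j$ is
even, one of them is at least $4\pi$ by parity. So~\eqref{eq:return} always
applies.

\subsection*{Shape $(3,1)$}
The three reduced angles sum to $5\pi$ or to $\pi$. In both cases
$j+\nu_1+\nu_2+\nu_3$ is odd.

If the sum is $5\pi$, then all $\theta_i^0\ge\pi$. So~\eqref{eq:return} applies
unless $j$ is even and the angles are $(3\pi,2\pi,2\pi)$. This type is (C3) for
$j=0$, and it is thick for $j\ge2$.

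If the sum is $\pi$, the three sides positively span the plane. Then $s\ne t$,
two of the three sides are long, and the third one and $w$ are short. For odd $j$,
insert $w$ according to the cyclic order of the arguments. This gives a convex
quadrilateral and splits a reduced angle $\theta^0$ into two with sum
$\theta^0+\pi$. So $w$ can be returned.

Let $j$ be even. Inserting $w$ next to the short side gives a simple
quadrilateral, which is positively oriented because it has two left turns. So $w$
can be returned to either end of the short side, provided $\nu_i\ge1$ there.
By~\eqref{eq:return} there remains only the case when $\nu_i=1$ between the long
sides and the other two $\nu_i$ vanish. For $j=0$ this is (E4). For $j\ge2$ start
from the piece with $j=1$ and all $\nu_i=0$. It is glued from a convex
quadrilateral with a thin parallelogram removed. Apply (S) to an arc in this
planar polygon, and then (H).

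\subsection*{Shape $(1,1,1)$}
Here $j_1+j_2+j_3$ is odd. If all $j_i\ge1$, the type is thick. If $j_3=0$ and
$j_1\ge2$, return the third monogon to the first. There remains $j=(1,0,0)$. In
the noncollinear case pinch two sides of a triangle. If the periods are
$(1,1,-2)$ and the angle $3\pi$ belongs to a short side, pinch one side of a
cylinder with boundary components $(1,1)$ and $(-2)$. If it belongs to the long
side, the type is (C1).

\subsection*{Shape $(2,1,1)$}
Let $x,y$ be the bigon and $z,w$ the monogons, with $j_z\ge j_w$. One monogon can
be returned to the other unless $j_w=0$ and $j_z\le1$, which we now assume.

Suppose that $y=-x$; only the collinear case is left. If both angles of the bigon
equal $2\pi$, then $j_z=0$ by parity, and the type is (C2). Otherwise return $w$
to an angle of at least $4\pi$, making one of the new angles equal to $\pi$. The
result is not (C3), so it is realizable.

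Now let $p=x+y\ne0$. The reduced angles of the bigon are $\alpha\le\pi$ and
$2\pi-\alpha$, and $\nu_1+\nu_2+j_z$ is odd. If $j_z=1$, it suffices to treat
$\nu=(0,0)$. Take the piece with monogons $p,z,w$ of angles $\pi,3\pi,\pi$; it
exists because $z=w$ if these vectors are collinear. Lengthen the cylinder
adjacent to $p$ and cut it along the broken line $x,y$.

Let $j_z=0$. In the collinear case, $\nu=(3,0)$ and $\nu=(0,3)$ come from shape
$(1,1,1)$ by marking the midpoint of $p$. They yield every $\nu$ except those of
(C1). In the noncollinear case, let $T$ be a positively oriented triangle with
sides $p,z,w$, and $T'$ one with sides $x,y,-p$. At most one of them is degenerate.
Glue them along $p$ and pinch $z$ and $w$. This realizes $\nu=(0,1)$, and hence
every $\nu$ with $\nu_2\ge1$. If $\alpha=\pi$ we are done by symmetry. If
$\nu_1\ge3$, return $w$; the result has positive genus and is not collinear, so it
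is realizable.

There remains $\nu=(1,0)$ with $\alpha<\pi$. Rotate $T'$ by $\pi$, so that $T$ and
$T'$ lie on the same side of their common base $p$. By~\eqref{eq:four}, either both
triangles are isosceles over $p$, or they are congruent and distinct, or they
coincide. In the last case, unless they are isosceles, interchange $z$ and $w$ in
$T$ to make them distinct. Then $T\subset T'$ exactly when
$|x|=|y|\ge|z|=|w|$, which is (E4). Otherwise attach long cylinders to the sides
$z,w$ of $T$. The part of $T'$ outside $T$ is empty, or is a triangle based on a
proper subsegment of $z$ or $w$. So it embeds in the corresponding cylinder.
Removing $T'$ leaves a bigon with angles $2\pi-\alpha$ and $3\pi-(\pi-\alpha)$.

\subsection*{Shape $(1,1,1,1)$}
Let $j_1\ge\dots\ge j_4$; their sum is even and positive. If $j_4\ge1$ the type is
thick, so let $j_4=0$. If $j_1\ge2$ and $j_2\ge1$, return the fourth monogon to the
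first. The result has a monogon which is not straight, so it is realizable.

If $j=(j_1,0,0,0)$, pinch three sides of a convex quadrilateral to get $j_1=2$, and
use (H). In the collinear case $j_1=2$ is (C4), and a slit torus in place of the
quadrilateral gives $j_1=4$.

If $j=(1,1,0,0)$ is not collinear, return the second monogon to the first. We can
choose the new angles to be $(2\pi,2\pi)$ or $(\alpha,4\pi-\alpha)$ with
$\alpha\le\pi$, and these types were realized above. In the collinear case the
type is (C4) if the first two periods are equal. If they are opposite, pinch one
side at each end of a cylinder with boundary components $(1,1)$ and $(-1,-1)$.

\subsection*{Interior zeros}
By Proposition~\ref{pr:insert}(b) it suffices to absorb the zeros so as to get a
type realized above. For shapes $(3,1)$ and $(2,1,1)$ absorb them into a monogon.
For three monogons with periods $(1,1,-2)$ use a short one. For four collinear
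monogons in genus zero, arrange that two monogons with opposite periods are not
straight. This is impossible only for a single double zero, which is (C4). In all
other cases any choice works.
\end{proof}

\section{Surfaces with boundary of ``$-$'' type}\label{s:minus}

Let $d\ge2$. Denote by $N$ the sum of the orders of the zeros, and by $-M$ the sum
of the orders of the poles.

\begin{Proposition}\label{pr:minus}
Every admissible type with $d\ge2$ which is not exceptional is realizable.
\end{Proposition}

\begin{proof}
We first describe a supply of pieces bounded by a bigon with sides of unit length.

\subsection*{Stacks}
For $\alpha,\beta>0$ with $\alpha+\beta<2\pi$, take a triangle with base angles
$\alpha/2,\beta/2$ and double it along the other two sides. This \emph{lune}
$L(\alpha,\beta)$, used by Thurston~\cite{Th}, has angles $\alpha,\beta$ and one
cone point of angle $2\pi-\alpha-\beta$. Apply (H) to the cone point of a lune with
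$\alpha+\beta=2\pi-u$. We get a \emph{twisted handle}: a piece of genus one with
holonomy group $\mu_d$, no interior vertices and angles $\theta,4\pi-\theta$. Every
$\theta\in(0,4\pi)$ with $|\theta-2\pi|>u$ occurs. A slit torus has angles
$2\pi,2\pi$.

Gluing such pieces side to side gives a \emph{stack}; the angles and the genera add
up. Use one lune for each pole, and $g$ pieces of genus one. If $g\ge1$ and
$M\ne1$, let at least one of them be a twisted handle. Then for $g\ge1$ the
holonomy group is $\mu_d$. The angles satisfy $\theta_1+\theta_2=4\pi g+Mu$. Put
$$
\xi=(\theta_1-2\pi g)/u\ \in\ (-gd,\ gd+M).
$$
A twisted handle contributes to $\xi$ any element of $J=(-d,-1)\cup(1,d)$, and a
slit torus contributes $0$. The lunes, if any, together contribute any element of
$(0,M)$. So the only values of $\xi$ not attained by stacks are
\begin{equation}\label{eq:missed}
\begin{array}{c|c|c|c}
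g=1,\ M=0 & g=1,\ M=1 & g=1,\ M=2 & g=d=2,\ M=0\\ \hline
[-1,1] & 0,\ 1 & 1 & \pm1,\ \pm2
\end{array}
\end{equation}
For $g\le1$ this is immediate. For $g=2$ and $M=0$ it follows from
$J+J=(-2d,-2)\cup(1-d,d-1)\cup(2,2d)$. Any further lune or twisted handle
contributes an open set, which fills the finitely many gaps.

\subsection*{A bigon}
By (T2), $\theta_1+\theta_2=4\pi g+(M-N)u$. Absorb each zero into one of the two
corners. If the result is realized by a stack, Proposition~\ref{pr:insert}(b)
realizes the type. For $g=0$ this always works: $M>0$, so the stack has nontrivial
holonomy, and the final holonomy group is $\mu_d$ by (T3). So suppose that every
distribution of the zeros gives a value in~\eqref{eq:missed}. Let $\xi$ be computed
from the original $\theta_1$. Absorbing a zero into the first corner adds its order
to $\xi$.

\emph{Case $g=1$, $M=0$.} If $N=0$, then $|\xi|\le1$. If $N=1$, then
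$-1\le\xi\le0$. These types satisfy (E1) for integer $\xi$ and (E2) otherwise. The
only other possibility is $N=2$ and $\theta_1=\theta_2=2\pi-u$. For $d\ge3$ this
type is thick, with nonempty limit stratum $(2,-2)$ or $(1,1,-2)$. For $d=2$ take
the differential $(\wp(Z)-c)\,dZ^2$ on a torus. It is not a square, and it has a
double zero or two simple zeros according to the choice of $c$. Truncate its
half-infinite cylinder and mark two opposite points of the boundary.

\emph{Case $g=1$, $M=1$.} Either $N=0$ and $\xi\in\{0,1\}$, or $N=1$ and $\xi=0$.
The type closes up to $(1,-1)$.

\emph{Case $g=1$, $M=2$.} Here $N=0$ and both angles equal $2\pi+u$. The type is
thick, with nonempty limit stratum $(2,-2)$ or $(2,-1,-1)$.

\emph{Case $g=d=2$, $M=0$.} The numbers $c_i=\theta_i/\pi-2$ are nonnegative
integers with $c_1+c_2+N=4$, and no distribution of the zeros makes both equal to
$2$. Inspecting the partitions of $4$, either the type closes up to $(4)$ or
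$(3,1)$, or $c_1=c_2=1$ and there is one double zero. The latter type is thick,
with nonempty limit stratum $(2,2)$.

\subsection*{Two monogons}
Let the monogons $a,b$ have angles $\pi+\Theta_a\le\pi+\Theta_b$. Then
$\Theta_a,\Theta_b\in u\Z$ and
\begin{equation}\label{eq:ab}
\Theta_a+\Theta_b=4\pi g+(M-N)u .
\end{equation}
Our main construction is to take a stack, pinch a side to form $a$, and detach the
zeros from the corner of $b$. A stack has $\lambda^{\pm1}=e^{iu\xi}$, and both
surgeries preserve $\lambda$. So $\lambda$ prescribes the class of $\xi$ modulo $1$,
and the class of integers corresponds to $\lambda=1$.

\emph{Case $g\ge1$, $\Theta_a\le2\pi$.} By~\eqref{eq:missed} the main construction
works unless $g=1$, $d=2$, $M=0$ and $\lambda=1$. In that case the type closes up to
a partition of $4$, formed by the zeros and by $(\Theta_a+\Theta_b)/\pi$. Unless
(E1) holds, some of the zeros have total order $2$. In place of a stack use the
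bigon of genus one with angles $(\pi,\pi)$ and with these zeros, constructed above.
Pinching is allowed because $\Theta_a\le\pi$.

\emph{Case $g\ge1$, $\Theta_a>2\pi$.} The type is thick and both numbers $D$ are
positive. So the limit stratum is nonempty unless $d=g=2$, the angles are
$(4\pi,6\pi)$, and there are no interior singularities. In that case take a stack
with $g=M=1$ and the required $\lambda$. Pinch the free side of its lune by attaching
a rectangle; the angles become $(\pi,6\pi)$. The rectangle and the adjacent triangle
of the lune form a convex polygon. So a segment joins the pole to the corner of angle
$\pi$, and (H) turns this angle into $4\pi$.

\emph{Case $g=0$.} If $\Theta_a>0$, the type is thick with nonempty limit stratum.

If $\Theta_b<0$, consider $Z^{D(a)}\prod(Z-Z_i)^{m_i}\,dZ^d$ on $\C^*$. Its orders at
$0$ and $\infty$ are not divisible by $d$. By the local normal form~\cite{BCGGM}, its
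ends are isometric to the ends of cones of angles $-\Theta_a$ and $-\Theta_b$, both
less than $\pi$. Truncate each end along a distant geodesic loop. The periods of the
two loops can be any sufficiently large complex numbers, so every $\lambda$ is
obtained.

Let $\Theta_a\le0\le\Theta_b$. If $M=0$, the type is (E3). If $M\ge2$, or if $M=1$ and
$\lambda\ne1$, the main construction works. Let $M=1$ and $\lambda=1$. The type is
(E3) if $\Theta_b>0$, and (E1) if $\Theta_a=\Theta_b=0$. Otherwise
$\Theta_a<0=\Theta_b$, and so $u<\pi$. We have already constructed a piece with
$\Theta$-values $(0,u)$, one simple pole and some $\lambda\ne1$. We have also
constructed pieces with $\Theta$-values $(\Theta_a,-u)$, the given zeros and
arbitrary $\lambda$. Glue the monogons of angles $\pi+u$ and $\pi-u$. Their corners
form a regular point, and a suitable choice of the second piece gives $\lambda=1$.
\end{proof}

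\section{Nonrealizable boundary types}\label{s:non}

A piece satisfying (E1) would close up to a surface in an empty stratum. The three
lemmas below therefore complete the proof of Theorem~\ref{th:types}.

\begin{Lemma}
Types satisfying {\rm(E2)} are not realizable.
\end{Lemma}

\begin{proof}
Let one angle be $2\pi-\kappa$, where $0<\kappa<u$. Glue in the lune
$L(\kappa,u-\kappa)$ along both sides, so that this corner becomes a regular point.
We get a torus with holonomy in $\mu_d$. The lune contributes a simple pole, and the
other corner becomes a point of order $1-N$. So we have a $d$-differential on a torus
with just one simple zero and one simple pole, which is impossible.
\end{proof}

\begin{Lemma}
Types satisfying {\rm(E4)} are not realizable.
\end{Lemma}

\begin{proof}
A straight monogon is adjacent to a maximal cylinder. The far boundary of this cylinder
occupies a sector of angle $\pi$ each time it passes through a corner. Two such sectors
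at one corner are translates of each other, so they are separated by an angle of at
least $\pi$.

Suppose that the shape is $(3,1)$. The three angles sum to $3\pi$, so two of them are
less than $\pi$. The far boundary is therefore a single loop at the large corner.
Removing the cylinder leaves a disc with four sides and angle sum $2\pi$. The three
original reduced angles sum to $\pi$, so $s\ne t$, and the new side separates the two
long ones. Thus the four sides form a crossed quadrilateral, whose reduced angles
already sum to $4\pi$. This is a contradiction.

Suppose that the shape is $(2,1,1)$, and use the notation of section~\ref{s:plus}. The
angles of the bigon are $2\pi\pm\alpha$. Glue $T'$ to both of its sides, making the
smaller corner regular. We get a piece with monogons $p,z,w$ of angles $3\pi,\pi,\pi$.
It contains $T'$, and $T'$ meets the vertices only at the ends of $p$. If $z=w$, this
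piece is (C1). Otherwise $p,z,w$ are pairwise nonparallel. Then the far boundaries of
the two cylinders are single loops at the corner of angle $3\pi$. The cylinders do not
cross, since in genus zero algebraic intersection numbers vanish. Their complement is
a triangle $T$ with sides $p,z,w$. By (E4) we have $T\subset T'$, so $T'$ contains the
apex of $T$, which is a vertex. This is a contradiction.
\end{proof}

The last proof uses a polygonal norm. Pozzetti and Shi~\cite{PS} study geodesics of
such norms on flat surfaces; we do not need their results.

\begin{Lemma}
Types satisfying {\rm(E3)} are not realizable.
\end{Lemma}

\begin{proof}
The piece would be an annulus with $M\le1$ and $\Theta_b\ge Mu$. By~\eqref{eq:ab},
$\Theta_a\le0$. If $\Theta_a=0$, then $N=0$ and $\Theta_b=Mu$; this violates (T3) for
$M=0$ and is (E1) for $M=1$. So $\Theta_a<0$, and $d\ge3$.

Normalize the period of $b$ to be $1$. For $M=0$ let $F$ be the Euclidean norm. For
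$M=1$ let $F$ be the possibly asymmetric norm whose unit ball is the convex hull of
$\mu_d$. It defines a length for oriented curves. Consider closed curves homotopic to
$b$. The reversed side $a$ is one of them, and its $F$-length is $1$; for $M=1$ this
uses $\lambda=1$. A collar of $a$ lies in a cone of angle $-\Theta_a$, and a homothety
moves $a$ into the piece and shortens it. We reach a contradiction by showing that all
these curves have $F$-length at least $1$.

Let $\sigma$ minimize the length for $F+\epsilon|\cdot|$. It suffices to prove
$F(\sigma)\ge1$ and let $\epsilon\to0$. This norm is strictly convex. So $\sigma$ is
straight away from the vertices, and all angles which it makes inside the piece are at
least $\pi$. Hence it avoids the pole and the side $a$. It is also simple. Otherwise it
would split into shorter simple loops of degrees $0$ or $\pm1$ in the annulus, one of
which has degree $1$.

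Suppose that $\sigma$ misses the corner of $b$. Apply Gauss--Bonnet to the annulus
between them. Its total curvature is at most $Mu$, and equals $\Theta_b$ plus the
excesses over $\pi$ of the angles along $\sigma$. So these excesses vanish and this
annulus contains no zeros. Push $\sigma$ parallel to itself towards $b$ until it meets a
vertex. It remains a minimizer, so this vertex is the corner of $b$.

We may thus assume that $\sigma$ passes through the corner of $b$, and that
$\sigma\ne b$. The two curves bound a disc. Its curvature equals the sum of its two
angles at the ends of $b$ and of the excesses along $\sigma$. Hence $M=1$, the disc
contains the pole and no zero, and the excesses sum to less than $u$. So $\sigma$
develops to a convex arc. Attach to the disc the polygon between this arc and its chord
$\sigma'$; then $F(\sigma')\le F(\sigma)$.

We now have a bigon with sides $b,\sigma'$ and one cone point, of angle $2\pi-u>\pi$.
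Such a point cannot lie in a self-folded triangle. So the bigon consists of two triangles
with apex at the cone point. Develop the first one with vertices $0,1,c$, where
$\operatorname{Im}c>0$. The period of $\sigma'$ is then $c+e^{iu}(1-c)$. The side
$[1,e^{iu}]$ of the unit ball gives
$F(v)\ge\operatorname{Re}(e^{-iu/2}v)/\cos(u/2)$ for every $v$. Therefore
$$
F(\sigma)\ \ge\ F(\sigma')\ \ge\ 1+2\tan(u/2)\operatorname{Im}c\ >\ 1. \qedhere
$$
\end{proof}

\end{document}
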